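\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pun}{\mathsf{punish}}
\newcommand{\imi}{\mathsf{imitate}}

\title{A folk theorem for a fixed measure of similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who observe how similar their policies are can cooperate in one-shot games. \citet{OTGCF} proved a folk theorem for this setting. However, the signal in that theorem is designed for the desired outcome and need not measure similarity. In this paper, we prove a folk theorem for one ordinary signal: the $L^1$ distance between the policies, plus uniform noise. In every finite two-player game, as the noise vanishes, the set of payoffs of exact mixed equilibria converges to the set of all feasible, individually rational payoffs. This includes payoffs that require correlation, and it holds even if the noise is private. No signal can support a larger set. In particular, measuring similarity in a natural way does not by itself select symmetric or efficient outcomes. We also show that the theorem fails for pure equilibria, and that under private noise some strictly individually rational outcomes can only be approximated.
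\end{abstract}

\section{Introduction}

When people delegate decisions to AI agents, the agents may be able to learn something about each other's policies before they act. If each agent can read the other's code, then every individually rational strategy profile is played in some equilibrium \citep{Rubinstein,Tennenholtz}. With a jointly controlled lottery, this extends to all feasible, individually rational payoffs \citep{Kalai}.

\citet{OTGCF} introduced \emph{diff meta games}, in which each agent sees only a number that indicates how different the two policies are. Their folk theorem says that for every individually rational strategy profile, \emph{there is} a diff function under which this profile is played in equilibrium.

That result has three limitations. 1) The diff function depends on the game and on the profile. It recognizes one designated pair of policies, and it may report that two identical policies are different. 2) The construction uses a noiseless signal that both agents share. 3) It does not produce the correlated outcomes that full transparency allows. The theorem therefore leaves open what an actual measure of similarity can support. Indeed, the same authors prove a uniqueness theorem for a class of well-behaved diff functions, and they ask whether reasonable diff functions more generally lead to specific, symmetric and efficient outcomes.

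\textbf{Contributions.} We prove a folk theorem without these limitations. The diff function is the one that \citet[Appendix E]{OTGCF} use to model their experiments: the average distance between the two policies' outputs, plus uniform noise. It refers to neither the payoffs nor the target outcome. We show that in every game, its mixed equilibrium payoffs converge to the whole feasible, individually rational set as the noise vanishes (Theorem~\ref{thm:main}). Moreover, every strictly individually rational outcome with full support is attained exactly once the noise is small enough. The two agents' noise terms may be independent or arbitrarily correlated.

For example, consider a Prisoner's Dilemma in which cooperating costs $1$ and gives the opponent $1.01$. Under our diff function, no pure equilibrium comes close to mutual cooperation, however small the noise. Yet there is a mixed equilibrium in which both agents cooperate with certainty. There is another in which one always cooperates and the other cooperates with probability $0.995$. Roughly, a principal who randomizes her policy turns the distance into a random test of the opposing policy.

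Section~\ref{sec:model} defines the setting and Section~\ref{sec:folk} states the folk theorem. Section~\ref{sec:limits} gives a negative answer to the selection question for mixed equilibria, and shows that two natural strengthenings of the theorem are false. We discuss related work in Section~\ref{sec:related} and open problems in Section~\ref{sec:conclusion}.

\section{Background}

\textbf{Games and outcomes.} We consider finite two-player games $\Gamma=(A,A,\mathbf u)$ with $m=|A|\ge2$. We use a common action set so that policies can be compared. Any finite game takes this form after duplicating and renaming actions, and our results hold however this is done. We do not assume that payoffs are symmetric.

An \emph{outcome} is a distribution $p\in\Delta(A\times A)$. A strategy profile $(\sigma_1,\sigma_2)$ gives the outcome $\sigma_1\otimes\sigma_2$. We call an outcome \emph{simple} if it is the uniform average of a finite list of such products. Strategy profiles and outcomes with rational probabilities are simple, and so are outcomes with full support (Lemma~\ref{lem:simple}). A game is \emph{additively decomposable} if each $u_i(a_1,a_2)$ is a function of $a_1$ plus a function of $a_2$. An example is the Prisoner's Dilemma with parameter $G>1$. There, $u_i=1-c_i+Gc_{-i}$, where $c_j$ is Player $j$'s probability of cooperating.

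\textbf{Individual rationality.} Let $v_i=\min_{\sigma_{-i}}\max_{\sigma_i}u_i(\sigma_i,\sigma_{-i})$. We fix strategies $\boldsymbol\tau=(\tau_1,\tau_2)$ such that $\tau_{-i}$ holds Player $i$ to at most $v_i$. An outcome is \emph{individually rational} if $u_i(p)\ge v_i$ for both $i$, and \emph{strictly} so if both inequalities are strict. We write $\mathcal V$ for the set of payoff vectors of individually rational outcomes. This set is nonempty, compact and convex.

\textbf{Total variation.} For $\sigma,\sigma'\in\Delta(A)$, let $\rho(\sigma,\sigma')=\frac12\sum_a|\sigma(a)-\sigma'(a)|$. Identifying actions with point masses, we have $\rho(\sigma,a)=1-\sigma(a)$. Hence
\begin{equation}\label{eq:constant}
\sum_{a\in A}\rho(\sigma,a)=m-1\qquad\text{for every }\sigma\in\Delta(A).
\end{equation}

\section{Diff meta games with a fixed diff function}\label{sec:model}

In a diff meta game, each player (or \emph{principal}) $i$ submits a policy $\pi_i\colon\R\to\Delta(A)$. A possibly random function $\diff$ maps the two policies to two signals. Given the signals, the actions are drawn independently from $\pi_i(\diff_i(\pi_1,\pi_2))$, $i=1,2$. The \emph{threshold policy} $(\sigma,\theta,\sigma')$ plays $\sigma$ at signals up to $\theta$ and $\sigma'$ at higher signals.

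If artificial diff functions are allowed, it is easy to exchange the quantifiers in the folk theorem of \citet[Theorem 3]{OTGCF}. As in the universal commitment game of \citet{Kalai}, we let the policies name the target.

\begin{proposition}\label{prop:bit}
Fix $A$ and policy sets that contain all threshold policies. There is a deterministic diff function with $\diff_1=\diff_2\in\{0,1\}$ such that, for every $\mathbf u$, the profiles played in pure equilibria are exactly the individually rational ones.
\end{proposition}

The short proof is in Appendix~\ref{app:bit}. Its diff function reads a threshold as a contract and has nothing to do with similarity. The rest of the paper concerns the following diff function instead.

\begin{definition}
Fix $K\ge1$ and real random variables $Z_1,Z_2$. For $\epsilon>0$, let $\Gamma^\epsilon$ be the diff meta game in which all Borel policies are allowed and
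\[
\diff_i(\pi_1,\pi_2)=d(\pi_1,\pi_2)+\epsilon Z_i,\qquad
d(\pi_1,\pi_2)=\frac1K\int_0^K\rho(\pi_1(y),\pi_2(y))\,dy .
\]
The noise is \emph{regular} if $Z_1$ and $Z_2$ have the same density $f$, which vanishes outside a bounded interval and satisfies $0<f_-\le f\le f_+<\infty$ on that interval. The joint distribution of $(Z_1,Z_2)$ is unrestricted.
\end{definition}

The main example is $Z_i\sim\mathrm{Uniform}([0,1])$. The condition $K\ge1$ says that the policies are compared on the whole range of $d$.

By an \emph{equilibrium} of $\Gamma^\epsilon$ we mean an exact Nash equilibrium in which the principals independently randomize over finitely many policies. Deviations to all Borel policies are allowed. The diff function is applied to the realized policies, and the noise is independent of them. An outcome is \emph{implementable} if it is the outcome of an equilibrium of $\Gamma^\epsilon$ for every sufficiently small $\epsilon>0$.

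\section{A folk theorem for the $L^1$ distance}\label{sec:folk}

Which outcomes does this one diff function support? Our main result shows that, in the limit, individual rationality is the only constraint on payoffs.

\begin{theorem}[folk theorem for the $L^1$ distance]\label{thm:main}
Let $\Gamma$ be any game and let the noise be regular.
\begin{enumerate}
\item The set of equilibrium payoffs of $\Gamma^\epsilon$ is contained in $\mathcal V$ and converges to $\mathcal V$ in Hausdorff distance as $\epsilon\to0$.
\item Every strictly individually rational outcome with full support is implementable.
\item If $Z_1=Z_2$, or if $\Gamma$ is additively decomposable, then every strictly individually rational simple outcome is implementable. In particular, this holds for every strictly individually rational strategy profile.
\end{enumerate}
\end{theorem}

We prove the theorem in Appendix~\ref{app:main} and describe the construction here. The difficulty is that the distance does not say \emph{where} two policies differ. A deviator can change his behavior at the signals he expects to see, and then try to restore the distance by changing his behavior elsewhere.

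Each principal therefore draws a random \emph{key} and encodes it in a part of her policy that is never used in equilibrium. Each pair of keys then sends the signal into its own short interval, which we call a \emph{window}. A policy plays its part of the target outcome on a small group of windows, including all those that its key can reach. At most other signals it punishes. On a few randomly chosen groups of windows, it either imitates the opponent's intended behavior or plays a random pure action. By \eqref{eq:constant}, the contrast between these two choices measures exactly how far the opponent departs from his intended behavior there. A departure thus adds a random term to the distance. The deviator cannot cancel this term, because the encoding gives him essentially only two parameters to adjust.

Private noise creates a second problem. Near the end of a cooperative range of signals, one agent may punish while the other does not, and a deviator may benefit from this. We solve it by staggering the ends of these ranges across keys, so that on average any shift of the signal harms both players.

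If approximate equilibria suffice, the bounds on the density can be dropped. For example, the following result covers Gaussian noise.

\begin{corollary}\label{cor:density}
Let $Z_1$ and $Z_2$ have any common density. For every $\mathbf w\in\mathcal V$, every $\eta>0$ and all sufficiently small $\epsilon>0$, the game $\Gamma^\epsilon$ has an $\eta$-equilibrium whose payoffs are within $\eta$ of $\mathbf w$.
\end{corollary}

\section{Non-uniqueness and the limits of the theorem}\label{sec:limits}

The Prisoner's Dilemma is additively decomposable and has $v_1=v_2=1$. Part 3 of Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
In the Prisoner's Dilemma with any $G>1$ and regular noise, every pair of cooperation probabilities with $Gc_2>c_1$ and $Gc_1>c_2$ is implementable.
\end{corollary}

This includes the asymmetric, Pareto-optimal profiles $(1,c)$ with $1/G<c<1$. Yet with i.i.d.\ noise our diff function is symmetric and minimized by copies in the sense of \citet{OTGCF}. Their uniqueness theorem is not contradicted, since it concerns pure equilibria in threshold policies. But no assumptions that the noisy $L^1$ distance satisfies at small noise can extend it to mixed equilibria in general policies.

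Next, we show that Theorem~\ref{thm:main} needs randomization.

\begin{proposition}\label{prop:pure}
Consider the Prisoner's Dilemma with $G<K+1$ and $Z_i\sim\mathrm{Uniform}([0,1])$. For no $\epsilon>0$ does $\Gamma^\epsilon$ have a pure equilibrium with $c_1,c_2\ge2/3$.
\end{proposition}

Finally, one might hope that every strictly individually rational profile is implementable under all regular noise. This is false, so the extra conditions in Parts 2 and 3 cannot simply be deleted. Consider the Game of Chicken
\[
\begin{array}{c|cc}
 & C & D\\\hline
C & 2,2 & 1,3\\
D & 3,1 & 0,0
\end{array}
\]
Here $v_1=v_2=1$, and $(C,C)$ is Pareto-optimal and strictly individually rational.

\begin{proposition}\label{prop:chicken}
In this game, let $Z_1,Z_2$ be independent and uniform on $[0,1]$. For no $\epsilon>0$ is $(C,C)$ the outcome of an equilibrium of $\Gamma^\epsilon$.
\end{proposition}

We prove both propositions in Appendix~\ref{app:limits}.

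\section{Related work}\label{sec:related}

\textbf{Program equilibrium and partial transparency.} The model, the diff function and the question we study all come from \citet{OTGCF}. For the noisy $L^1$ distance, they determine when a pair of identical linear policies is a pure equilibrium of the Prisoner's Dilemma. Their condition requires $G>K+1$, which matches the threshold in Proposition~\ref{prop:pure}. The set $\mathcal V$ is the one that \citet{Kalai} obtain with fully observable commitment devices. Like them, we obtain correlation from a jointly controlled lottery, an idea due to Aumann, Maschler and Stearns \citep[see][]{AM}. \citet{Cooper} study folk theorems for programs that simulate each other. \citet{Duclaux} let programs receive a belief about the opposing program. They show that pure equilibria reduce to those of the base game if deviations can be hidden. Proposition~\ref{prop:pure} reflects a related effect. Other recent work models similarity as a belief that the opponent's choice moves with one's own \citep{Kundu,Meulemans,Sasaki}. Our principals hold no such belief and consider only unilateral deviations.

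\textbf{Noisy commitment and random testing.} \citet{Bagwell} showed that slight noise in observing a leader's commitment can destroy its value in pure equilibrium. In generic games, mixed equilibria restore that value \citep{vDH}. Theorem~\ref{thm:main} and Proposition~\ref{prop:pure} show a similar contrast for mutual conditional commitment, by a different mechanism. Our tests are inspired by randomized fingerprinting \citep{Freivalds}, and our encoding of keys by codes that detect algebraic manipulation \citep{Cramer}. The additional constraint here is that one function must serve as the message, the test and the behavior being tested.

\section{Conclusion and future work}\label{sec:conclusion}

We have shown that one noisy distance supports, in the limit, every payoff that full transparency supports. Several questions remain. For Gaussian noise we obtain only approximate equilibria, and we do not know whether exact ones fill out $\mathcal V$. Our construction needs extremely small noise and very many policies, so the true rate of convergence is open. We also do not claim that learning agents would find these equilibria. Our results suggest that a general argument for symmetric outcomes will have to restrict the policies, the randomization, the precision of the signal or the learning process.

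\appendix

\section{Preliminary results}

\begin{lemma}\label{lem:simple}
Every outcome $p$ with full support is simple.
\end{lemma}

\begin{proof}
Let $p_1$ be the first marginal of $p$. Choose a rational $\theta$ with $0<\theta\le\min p$. Choose $w\in\mathbb Q^A$ with sum $1-\theta$ and so close to $(p_1(a)-\theta/m)_a$ that $w\le p_1$. Then $\sigma=(p_1-w)/\theta$ lies in $\Delta(A)$. The measure $p-\theta\,\sigma\otimes\sigma$ is nonnegative and has first marginal $w$. It therefore equals $\sum_aw_a\,(a\otimes\sigma_a)$ for some $\sigma_a\in\Delta(A)$. So $p$ is a rational convex combination of products, and we can pass to a common denominator.
\end{proof}

We use the following standard form of the Littlewood--Offord inequality. It follows from Sperner's theorem, because the sets in question form an antichain.

\begin{lemma}[\citealp{Erdos}]\label{lem:LO}
Let $g_1,\dots,g_J>w>0$. For any closed interval of length $w$, at most $\binom J{\lfloor J/2\rfloor}$ sets $S\subseteq\{1,\dots,J\}$ have $\sum_{j\in S}g_j$ in that interval.
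\end{lemma}

The next lemma provides the numbers that will encode the keys.

\begin{lemma}\label{lem:rigid}
Let $\mathcal K,\mathcal K'$ be finite sets, with a nonempty open interval prescribed for each element. There are rationals $(\alpha_\kappa)_{\kappa\in\mathcal K}$ and $(\beta_{\kappa'})_{\kappa'\in\mathcal K'}$ in these intervals, and $\delta\in(0,1]$, with the following properties. The sums $\alpha_\kappa+\beta_{\kappa'}$ for distinct pairs differ by more than $2\delta$. Given an affine function $L\colon\R\to\R$, say that $\kappa$ \emph{aims at} the pair $(\tilde\kappa,\kappa')\in\mathcal K\times\mathcal K'$ if
\[
|L(\alpha_\kappa)-\alpha_{\tilde\kappa}-\beta_{\kappa'}|\le\delta .
\]
Then for every $L$, one of the following holds:
\begin{enumerate}
\item[(a)] At most two elements of $\mathcal K$ aim at a pair.
\item[(b)] All elements that aim at a pair aim at the same pair.
\item[(c)] There is $\kappa'$ such that every $\kappa$ that aims at a pair aims at $(\kappa,\kappa')$.
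\end{enumerate}
The same holds with the roles of $(\mathcal K,\alpha)$ and $(\mathcal K',\beta)$ exchanged.
\end{lemma}

\begin{proof}
First regard all $\alpha_\kappa$ and $\beta_{\kappa'}$ as distinct indeterminates. Take distinct $\kappa_1,\kappa_2,\kappa_3$ and any three pairs $(\tilde\kappa_j,\kappa_j')$. Put $a_j=\alpha_{\kappa_j}$, $\tilde a_j=\alpha_{\tilde\kappa_j}$, $s_j=\tilde a_j+\beta_{\kappa_j'}$ and
\[
P=(a_2-a_3)s_1+(a_3-a_1)s_2+(a_1-a_2)s_3 .
\]
Suppose $P$ is the zero polynomial. If the $\kappa_j'$ were not all equal, one of them would occur exactly once, and its $\beta$ would have a nonzero coefficient. So they are equal, and
\[
(a_1-a_3)(\tilde a_1-\tilde a_2)=(a_1-a_2)(\tilde a_1-\tilde a_3).
\]
By unique factorization, $\tilde a_1-\tilde a_j=e(a_1-a_j)$ for $j=2,3$ and a common $e\in\{-1,0,1\}$. The value $e=-1$ would force both $\tilde a_1=a_2$ and $\tilde a_1=a_3$, which is impossible. If $e=0$, the three pairs coincide. If $e=1$, they are $(\kappa_j,\kappa')$ for a common $\kappa'$.

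Now choose a rational point in the prescribed box at which the sums are distinct and none of the finitely many nonzero polynomials $P$ vanishes, for either assignment of roles. If $|L(a_j)-s_j|\le\delta$ for $j=1,2,3$, then $|P|\le\delta(|a_2-a_3|+|a_3-a_1|+|a_1-a_2|)$. For small $\delta$ this forces $P$ to be the zero polynomial. Also take $\delta$ small enough to separate the sums, so that each $\kappa$ aims at no more than one pair.

If (a) fails, fix two elements that aim at a pair and apply the above to them and each third such element. If the two aim at the same pair, we get (b). Otherwise we get (c).
\end{proof}

\section{Proof of Proposition~\ref{prop:bit}}\label{app:bit}

\begin{proof}
Fix an injection $\chi\colon\Delta(A)\to[0,1)$. A policy \emph{demands} $\sigma$ if it is a nonconstant threshold policy with threshold $\chi(\sigma)$. Let the signal be $1$ if some $\pi_i$ demands a strategy other than $\pi_{-i}(0)$, and $0$ otherwise.

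Given an individually rational $\boldsymbol\sigma$, let $\pi_i=(\sigma_i,\chi(\sigma_{-i}),\tau_i)$. These policies play $\boldsymbol\sigma$. Suppose Player $i$ deviates. If $\pi_{-i}$ is constant or the signal is $1$, the deviator faces $\tau_{-i}$ and gets at most $v_i$. Otherwise the demand of $\pi_{-i}$ is met and $\boldsymbol\sigma$ is still played. Conversely, by the minimax theorem each player has a constant policy that guarantees $v_i$.
\end{proof}

\section{Proofs for Section~\ref{sec:folk}}\label{app:main}

Throughout this appendix, payoffs are normalized to lie in $[0,1]$. Changing one player's strategy from $\sigma$ to $\sigma'$ then changes payoffs by at most $\rho(\sigma,\sigma')$.

For regular noise we may rescale $\epsilon$ so that the noise interval is $[z,z+1]$. Put $Y_i=Z_i-z\in[0,1]$. We measure signals in units of $\epsilon$ and regard policies as functions of the rescaled signal. Let $\lambda$ be $1/K$ times Lebesgue measure on $[0,K/\epsilon]$, so that its total mass is $1/\epsilon$. We call
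\[
z+\int\rho(\pi_1,\pi_2)\,d\lambda
\]
the \emph{position} of a pair of policies. Player $i$ observes the position plus $Y_i$.

\subsection{Scripts}

A script describes the intended behavior near the equilibrium signals.

\begin{definition}
A \emph{script} consists of integers $n,W\ge1$ and functions $F_i^t\colon\R\to\Delta(A)$ for $i=1,2$ and $t\in\mathbb Z_n$. Each $F_i^t$ is a step function with finitely many jumps that equals $\tau_i$ outside $[1-W,W]$. For a shift $X\in\R$, let
\[
\Phi_i^t(X)=\E\,u_i\big(F_1^t(X+Y_1),F_2^t(X+Y_2)\big),\qquad \Phi_i=\frac1n\sum_t\Phi_i^t .
\]
The \emph{outcome} of the script is $p=\frac1n\sum_t\E[F_1^t(Y_1)\otimes F_2^t(Y_2)]$. The script \emph{deters} Player $i$ if for some $\gamma>0$,
\begin{equation}\label{eq:deter}
u_i(p)\ge v_i+4\gamma\qquad\text{and}\qquad\Phi_i(X)\le u_i(p)-\gamma\min(1,|X|)\quad\text{for all }X .
\end{equation}
\end{definition}

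Deterrence only says that shifting the signal does not pay while both players follow the script. The following proposition extends this to all deviations.

\begin{proposition}\label{prop:compile}
Let the noise be regular and fix a script with outcome $p$. For all sufficiently small $\epsilon$, the game $\Gamma^\epsilon$ has a profile of finitely supported mixed strategies with outcome $p$ in which no deterred player has a profitable deviation.
\end{proposition}

We construct the strategies in Appendix~\ref{app:construct} and analyze deviations in Appendix~\ref{app:deviate}.

\subsection{The strategies}\label{app:construct}

\textbf{Constants.} Fix $\gamma\in(0,1/4]$ such that \eqref{eq:deter} holds for every deterred player. Each $\Phi_i^t$ is Lipschitz, because the $F_j^t$ have finitely many jumps and the $Y_j$ have bounded densities. Let $L_0$ be $2$ plus a common Lipschitz constant. Put $\omega_0=4W+8$. Choose $n_0$ so large that
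\begin{equation}\label{eq:n0}
\E\left[2^{-J}\binom J{\lfloor J/2\rfloor}\right]\le\gamma\qquad\text{for }J\sim\mathrm{Binomial}\Big(n_0,\frac{2\gamma}{m+1}\Big).
\end{equation}
Then choose a large integer $k$, a large even integer $M$ and a small $\zeta>0$ such that $2/k$, $1/M$ and $\zeta\omega_0$ are all at most $\gamma$, and
\begin{equation}\label{eq:params}
2(2+\omega_0)(L_0+1)\zeta+\frac{2(m+1)}\gamma\left(\frac{n_0}k+\frac{Kf_+(2W+4)}M\right)\le\gamma .
\end{equation}

\textbf{Keys.} Player 1 draws a key $\kappa=(r,\xi,\ell,\mu)$ with independent components. The \emph{row} $r\in\{1,\dots,k\}$, the number $\ell\in\mathbb Z_n$ and the number $\mu\in\{1,\dots,M\}$ are uniform. The component $\xi$ is a $k\times k$ array of independent labels. Each label is $\pun$ with probability $1-\gamma$, and is each of the $m+1$ elements of $\{\imi\}\cup A$ with probability $\gamma/(m+1)$. Every key has probability at most $1/(kM)$. Player 2 draws $\kappa'=(s,\xi',\ell',\mu')$ in the same way, and we call $s$ his \emph{column}.

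Apply Lemma~\ref{lem:rigid} to the two sets of keys, with $\alpha_\kappa\in(\mu,\mu+\zeta)$ and $\beta_{\kappa'}\in(\mu',\mu'+\zeta)$. Set
\[
H=\frac{|\mathcal K||\mathcal K'|(2W+3)}K,\qquad \Lambda=\frac{H+W+4+|z|}\delta,\qquad M'=2(M+1),
\]
and fix an integer $N\ge(2\Lambda M')^2/\zeta$. None of these constants depends on $\epsilon$.

\textbf{Windows and blocks.} Each pair of keys has a \emph{window}
\[
I(\kappa,\kappa')=R(\kappa,\kappa')+[-W-1,W+2],
\]
where $R(\kappa,\kappa')$ is specified below. The windows will be disjoint subsets of $[0,K/\epsilon]$, so their total $\lambda$-measure is $H$. On $I(\kappa,\kappa')$ we define Player $i$'s \emph{scripted play} by
\[
S_i(y)=F_i^{\ell+\ell'}\big(y-R(\kappa,\kappa')\big).
\]
The \emph{block} $B_{rs}$ is the union of the windows of all pairs with row $r$ and column $s$.

\textbf{Markers.} We also use two sets $\Omega_1,\Omega_2\subseteq[0,K/\epsilon]$, disjoint from each other and from the windows. Each is a finite union of intervals and has $\lambda$-measure $\Lambda M'$. We require that every interval of length $1$ meets $\Omega_1\cup\Omega_2$ in Lebesgue measure at most $\gamma/f_+$. Thus, at any position,
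\begin{equation}\label{eq:thin}
\Prob(\text{Player $i$'s signal lies in }\Omega_1\cup\Omega_2)\le\gamma .
\end{equation}
Choose a positive integer $Q$ such that $Q\alpha/M'$ is an integer whenever $\alpha$ is one of the $\alpha_\kappa$, one of the $\beta_{\kappa'}$, or one of $1,\dots,M$. Cut $\Omega_1$ into $NQ$ pieces of equal measure and arrange them in $N$ cycles of length $Q$. Independently of her key, Player 1 chooses an independent, uniform starting piece in each cycle. For each such $\alpha$, let $E(\alpha)$ consist of the first $Q\alpha/M'$ pieces of every cycle. These sets are nested and $\lambda(E(\alpha))=\Lambda\alpha$. Each point of $\Omega_1$ lies in $E(\alpha)$ with probability $\alpha/M'$. Player 2 draws sets $E'(\beta)\subseteq\Omega_2$ in the same way.

\textbf{Policies.} Fix distinct actions $a^0,a^1$. With key $\kappa=(r,\xi,\ell,\mu)$, Player 1 submits the following policy $\pi_\kappa$. We suppress its dependence on the starting pieces.
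\begin{itemize}
\item On the blocks of her own row $r$, it plays $S_1$.
\item On any other block $B_{js}$, it plays $\tau_1$ if $\xi_{js}=\pun$, plays $S_2$ if $\xi_{js}=\imi$, and plays $a$ if $\xi_{js}=a\in A$.
\item It plays $a^1$ on $E(\alpha_\kappa)$ and $a^0$ on the rest of $\Omega_1\cup\Omega_2$.
\item Everywhere else it plays $\tau_1$.
\end{itemize}
Player 2's policy $\pi'_{\kappa'}$ is defined symmetrically, with columns in place of rows and $E'(\beta_{\kappa'})$ in place of $E(\alpha_\kappa)$.

\textbf{Placing the windows.} Let $h(\kappa,\kappa')\in[0,H]$ be the $\lambda$-integral of $\rho(\pi_\kappa,\pi'_{\kappa'})$ over all windows. It depends only on $(r,\xi)$ and $(s,\xi')$. It does not depend on where the windows are placed, since behavior on each window is specified relative to that window's location. So the following definition is not circular:
\[
R(\kappa,\kappa')=R_0+\Lambda(\alpha_\kappa+\beta_{\kappa'})+h(\kappa,\kappa'),\qquad
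R_0=z+\rho(\tau_1,\tau_2)\Big(\frac1\epsilon-H-2\Lambda M'\Big).
\]
The values for distinct pairs differ by more than $2\Lambda\delta-H>2W+3$, so the windows are disjoint. If $1/\epsilon\ge H+2\Lambda M'$, then
\[
z+2\Lambda\le R(\kappa,\kappa')\le\frac1\epsilon+z-\Lambda M',
\]
so the windows lie in $[0,1/\epsilon]\subseteq[0,K/\epsilon]$. They also lie in an interval whose length does not depend on $\epsilon$. For small $\epsilon$ there is therefore room to spread out $\Omega_1$ and $\Omega_2$ as required.

The position of $(\pi_\kappa,\pi'_{\kappa'})$ is now exactly $R(\kappa,\kappa')$. Indeed, the windows contribute $h(\kappa,\kappa')$ to the integral, the markers contribute $\Lambda(\alpha_\kappa+\beta_{\kappa'})$, and the rest contributes $R_0-z$. Both signals therefore lie in $I(\kappa,\kappa')\subseteq B_{rs}$, where both players use their scripted play. Since $\ell+\ell'$ is uniform, the outcome is $p$.

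\subsection{Deviations are not profitable}\label{app:deviate}

\begin{proof}[Proof of Proposition~\ref{prop:compile}]
By symmetry, suppose that Player 2 is deterred. Fix any Borel policy $x$ for him and let $U$ be its expected payoff. We show that $U\le u_2(p)$. We repeatedly use that, conditional on the policies and the noise, Player 2 gets at most $v_2$ if Player 1 plays $\tau_1$, and at most $1$ otherwise.

\medskip\noindent\textbf{Step 1: The position is nearly affine in $\alpha_\kappa$.}
On $\Omega_1$ let $\varphi=1-\rho(x,a^1)+\rho(x,a^0)\in[0,2]$. Define
\[
T(\alpha)=\int_{E(\alpha)}\varphi\,d\lambda,\qquad\omega=\frac1{M'}\int_{\Omega_1}\varphi\,d\lambda\in[0,2\Lambda].
\]
Thus $\omega$ measures how far $x$ departs from $a^0$ on $\Omega_1$. The position of $(\pi_\kappa,x)$ is
\begin{equation}\label{eq:position}
b+\Lambda\alpha_\kappa-T(\alpha_\kappa)+h_x(r,\xi),
\end{equation}
where $b$ depends only on $x$, and $h_x(r,\xi)\in[0,H]$ is the contribution of the windows.

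Set $T(0)=0$. For $\alpha\le\alpha'$, the increment $T(\alpha')-T(\alpha)$ is a sum of $N$ independent terms in $[0,2\Lambda M'/N]$, one per cycle. Hence
\begin{equation}\label{eq:moments}
\E[T(\alpha')-T(\alpha)]=(\alpha'-\alpha)\omega,\qquad
\mathrm{Var}[T(\alpha')-T(\alpha)]\le\frac{2\Lambda M'}N(\alpha'-\alpha)\omega .
\end{equation}
Call Player 1's draw \emph{good} if $|T(\alpha_\kappa)-\alpha_\kappa\omega|\le1$. Chebyshev's inequality, applied for each key, and the choice of $N$ give
\begin{equation}\label{eq:bad}
\Prob(\text{not good})\le\frac{\zeta\omega}{2\Lambda}\le\zeta\min(1,\omega).
\end{equation}

\medskip\noindent\textbf{Step 2: The deviator must pose as a single key.}
Let $L(\alpha)=(b-R_0+(\Lambda-\omega)\alpha)/\Lambda$. Suppose that the draw is good and that Player 1's signal lies in $I(\tilde\kappa,\kappa')$. Then \eqref{eq:position} gives
\[
\Lambda\,|L(\alpha_\kappa)-\alpha_{\tilde\kappa}-\beta_{\kappa'}|\le(W+2)+1+1+H\le\Lambda\delta .
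\]
The four terms come from the window, the noise, the fluctuation of $T$, and $|h_x-h|\le H$. So $\kappa$ aims at $(\tilde\kappa,\kappa')$. We now go through the cases of Lemma~\ref{lem:rigid}.

In case (a), the key aims at a pair with probability at most $2/k\le\gamma$. In case (b), good draws can reach only one fixed window. Player 1 plays $\tau_1$ on that window unless it lies in her row or the label of its block is not $\pun$. These exceptions have probability at most $1/k+\gamma\le2\gamma$. In both cases, \eqref{eq:thin} and \eqref{eq:bad} show that she plays $\tau_1$ except with probability at most $2\gamma+\gamma+\zeta\le4\gamma$. Hence $U\le v_2+4\gamma\le u_2(p)$.

We may therefore assume case (c). There is then a fixed key $\kappa'=(s,\xi',\ell',\mu')$ such that, on a good draw, the only window that Player 1's signal can reach is $I(\kappa,\kappa')$.

\medskip\noindent\textbf{Step 3: Two bounds on the payoff.}
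Let $t=\ell+\ell'$, and let $X$ be the position minus $R(\kappa,\kappa')$. For a constant $b'$,
\[
X=b'-T(\alpha_\kappa)+\hat h(r,\xi),\qquad\text{where }\hat h(r,\xi)=h_x(r,\xi)-h(\kappa,\kappa').
\]
Define $X_0=b'-T(\mu)+\hat h(r,\xi)$. This variable is independent of $t$. By \eqref{eq:moments},
\begin{equation}\label{eq:couple}
\E|X-X_0|\le\zeta\omega .
\end{equation}
We measure the deviator's departures from his scripted play by
\[
e(\kappa)=\int_{I(\kappa,\kappa')}\rho(x,S_2)\,d\lambda,\qquad e_j=\int_{B_{js}}\rho(x,S_2)\,d\lambda,\qquad e^*=\max_je_j .
\]
The sum of $e(\kappa)$ over the keys with row $j$ is at most $e_j$.

Condition on a good draw. If $|X|\le W+1$, both signals lie in $I(\kappa,\kappa')$ and Player 1 plays $S_1$. Since the density of Player 2's signal is at most $f_+$, his expected payoff is at most $\Phi_2^t(X)+\min(1,Kf_+e(\kappa))$. If $|X|>W+1$, then Player 1 plays $\tau_1$ unless her signal lies in $\Omega_1\cup\Omega_2$. His expected payoff is then at most $v_2+\gamma$. Our first bound follows:
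\[
U\le v_2+\gamma+\zeta+\Prob(\text{good and }|X|\le W+1).
\]
In particular, we are done whenever
\begin{equation}\label{eq:rare}
\Prob(\text{good and }|X|\le W+1)\le2\gamma .
\end{equation}

For the second bound, note that $\Phi_2^t(y)=u_2(\boldsymbol\tau)\le v_2$ for $|y|\ge W$. Define
\[
\Psi^t(y)=\Phi_2^t(y)+\big(v_2+\gamma-u_2(\boldsymbol\tau)\big)\min\big(1,\max(0,|y|-W)\big).
\]
This function is $L_0$-Lipschitz, is at least $\Phi_2^t\ge0$, and equals $v_2+\gamma$ for $|y|\ge W+1$. The conditional bounds above give
\[
U\le\E\Psi^t(X)+\Prob(\text{not good})+\E\min(1,Kf_+e(\kappa)).
\]
By \eqref{eq:deter}, we have $\frac1n\sum_t\Psi^t(y)\le u_2(p)-\gamma\min(1,|y|)$ for every $y$. Put $q=\E\min(1,|X_0|)$. Since $t$ is uniform and independent of $X_0$, it follows from \eqref{eq:bad} and \eqref{eq:couple} that
\begin{equation}\label{eq:fine}
U\le u_2(p)-\gamma q+(L_0+1)\zeta\omega+\E\min(1,Kf_+e(\kappa)).
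\end{equation}

\medskip\noindent\textbf{Step 4: Large departures on the marker.}
Suppose $\omega>\omega_0$. A good draw with $|X|\le W+1$ has $|b'-\alpha_\kappa\omega+\hat h(r,\xi)|\le W+2$. For fixed $(r,\xi,\ell)$, different values of $\mu$ give values of $\alpha_\kappa\omega$ that are more than $\omega_0/2=2W+4$ apart. So at most one value of $\mu$ satisfies the inequality. This proves \eqref{eq:rare}, because $1/M\le\gamma$. From now on assume $\omega\le\omega_0$.

\medskip\noindent\textbf{Step 5: Large departures in many rows.}
On $B_{js}$, the policy $\pi'_{\kappa'}$ equals $S_2$. For $j\ne r$, the label $\xi_{js}$ therefore enters $X_0$ only through the summand $g_j(\xi_{js})$, where
\[
g_j(o)=\int_{B_{js}}\big(\rho(x,\pi^o)-\rho(S_2,\pi^o)\big)\,d\lambda
\]
and $\pi^o$ is Player 1's behavior under the label $o$. We have $g_j(\imi)=e_j$. By \eqref{eq:constant}, we also have $\sum_{a\in A}g_j(a)=0$. So for each $j$ there is an action $a_j$ with
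\begin{equation}\label{eq:test}
g_j(\imi)-g_j(a_j)\ge e_j .
\end{equation}

Call row $j$ \emph{heavy} if $e_j>2W+4$. Suppose that more than $n_0$ rows are heavy. Given $r$, select $n_0$ heavy rows other than $r$. The number $J$ of selected rows with $\xi_{js}\in\{\imi,a_j\}$ has the distribution in \eqref{eq:n0}. Condition on which rows these are and on all other randomness. The $J$ remaining binary choices are independent and fair. By \eqref{eq:test}, each changes $X_0$ by more than $2W+4$. Lemma~\ref{lem:LO} and \eqref{eq:n0} give $\Prob(|X_0|\le W+2)\le\gamma$. By \eqref{eq:couple} and Markov's inequality, $\Prob(|X-X_0|>1)\le\zeta\omega_0\le\gamma$. This proves \eqref{eq:rare}. From now on assume that at most $n_0$ rows are heavy.

\medskip\noindent\textbf{Step 6: All remaining departures.}
We bound the last two terms of \eqref{eq:fine} by small multiples of $q$. We use the inequality
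\begin{equation}\label{eq:triangle}
\min(1,|y|)+\min(1,|y'|)\ge\min(1,|y-y'|).
\end{equation}

First, pair the values of $\mu$ as $\{2j-1,2j\}$. Switching within a pair changes $X_0$ by $\Theta=T(2j)-T(2j-1)\ge0$. By \eqref{eq:moments}, $\E\Theta=\omega$ and $\E\Theta^2\le\omega^2+\omega$. The Cauchy--Schwarz inequality gives
\[
\omega^2\le\E\min(1,\Theta)\cdot\E[\Theta\max(1,\Theta)]\le\E\min(1,\Theta)\cdot(2\omega+\omega^2).
\]
So $\E\min(1,\Theta)\ge\omega/(2+\omega)$. Applying \eqref{eq:triangle} to each of the $M/2$ pairs yields
\begin{equation}\label{eq:q1}
\omega\le2(2+\omega_0)\,q .
\end{equation}

Second, fix $j$ with $e_j=e^*$. With probability at least $1/2$ we have $r\ne j$. Conditional on everything else, $\xi_{js}$ takes each of the values $\imi$ and $a_j$ with probability $\gamma/(m+1)$. So \eqref{eq:test} and \eqref{eq:triangle} give
\begin{equation}\label{eq:q2}
\min(1,e^*)\le\frac{2(m+1)}\gamma\,q .
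\end{equation}

Third, we split $\E\min(1,Kf_+e(\kappa))$ according to the row of $\kappa$. The heavy rows contribute at most $(n_0/k)\min(1,e^*)$, since $e^*>1$ if any row is heavy. Any other row $j$ contributes at most $Kf_+e_j/(kM)$, since each key has probability at most $1/(kM)$. For such a row, $e_j\le(2W+4)\min(1,e^*)$. Thus
\begin{equation}\label{eq:gain}
\E\min(1,Kf_+e(\kappa))\le\left(\frac{n_0}k+\frac{Kf_+(2W+4)}M\right)\min(1,e^*).
\end{equation}

By \eqref{eq:q1}, \eqref{eq:q2}, \eqref{eq:gain} and \eqref{eq:params}, the last two terms of \eqref{eq:fine} sum to at most $\gamma q$. Hence $U\le u_2(p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to find scripts. For integers $w\ge1$ let $J_w=[1-w,w]$, and let $J_0=\emptyset$. We say that Player $i$ \emph{plays $\sigma$ on $J_w$} if the script function equals $\sigma$ on $J_w$ and $\tau_i$ elsewhere. Let $P_w(X)=\Prob(X+Y_i\in J_w)$. This does not depend on $i$ and is nondecreasing in $w$. Moreover, $P_w(0)=1$ for $w\ge1$, and
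\begin{equation}\label{eq:edge}
1-P_1(X)\ge f_-\min(1,|X|).
\end{equation}
Since $|Y_1-Y_2|\le1$, we also have
\begin{equation}\label{eq:nested}
X+Y_i\in J_w\quad\Longrightarrow\quad X+Y_{-i}\in J_{w+1}.
\end{equation}

\begin{proof}[Proof of Part 3]
Write $p=\frac1n\sum_t\sigma_1^t\otimes\sigma_2^t$. Take $W=1$, and for each $t$ let Player $i$ play $\sigma_i^t$ on $J_1$. The outcome is $p$. Under either hypothesis,
\[
\Phi_i(X)=P_1(X)\,u_i(p)+(1-P_1(X))\,u_i(\boldsymbol\tau).
\]
Since $u_i(\boldsymbol\tau)\le v_i<u_i(p)$, the script deters both players by \eqref{eq:edge}. Now apply Proposition~\ref{prop:compile}.
\end{proof}

\begin{proof}[Proof of Part 2]
Let $p_2$ be the second marginal of $p$, and put
\[
p^0=\frac{Wp-\tau_1\otimes p_2}{W-1},\qquad \Delta_i=u_i(p^0)-u_i(\boldsymbol\tau),\qquad \Delta_i'=u_i(\tau_1,p_2)-u_i(\boldsymbol\tau)\ge-1 .
\]
As $W\to\infty$ we have $p^0\to p$. So we can fix $W\ge3$ such that $p^0$ is an outcome with full support and $(W-2)\Delta_i\ge1$ for both $i$. The second marginal of $p^0$ is $p_2$. By Lemma~\ref{lem:simple}, $p^0$ is a uniform average of products $\sigma_1^j\otimes\sigma_2^j$.

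We use one index $t$ for each pair $(j,w)$ with $0\le w\le W-1$. For this index, Player 1 plays $\sigma_1^j$ on $J_w$ and Player 2 plays $\sigma_2^j$ on $J_{w+1}$. By \eqref{eq:nested}, at shift $X$ the profiles $(\sigma_1^j,\sigma_2^j)$, $(\tau_1,\sigma_2^j)$ and $\boldsymbol\tau$ are played with probabilities $P_w$, $P_{w+1}-P_w$ and $1-P_{w+1}$. The middle probabilities telescope when summed over $w$. Hence the outcome of the script is $\frac{W-1}Wp^0+\frac1W\tau_1\otimes p_2=p$, and
\begin{align*}
W\big(u_i(p)-\Phi_i(X)\big)&=\Delta_i\sum_{w=1}^{W-1}\big(1-P_w(X)\big)+\Delta_i'\big(1-P_W(X)\big)\\
&\ge \Delta_i\big(1-P_1(X)\big)+\big((W-2)\Delta_i-1\big)\big(1-P_W(X)\big)\\
&\ge \Delta_if_-\min(1,|X|).
\end{align*}
So the script deters both players, and Proposition~\ref{prop:compile} applies.
\end{proof}

\begin{proof}[Proof of Part 1]
Each player has a constant policy that guarantees $v_i$, so all equilibrium payoffs lie in $\mathcal V$. Since $\mathcal V$ is compact, it suffices to show that the payoffs of implementable outcomes are dense in $\mathcal V$. We distinguish three cases.

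A) Some outcome is strictly individually rational. After a small perturbation it also has full support. Mixing any individually rational outcome with a little of this one gives an outcome covered by Part 2.

B) $\mathcal V=\{(v_1,v_2)\}$. Constant policies that play a Nash equilibrium of $\Gamma$ form an equilibrium of $\Gamma^\epsilon$. Its payoff must be this point.

C) Neither A nor B holds. Up to exchanging the players, $\mathcal V$ then contains a point $(w_1,v_2)$ with $w_1>v_1$. No outcome gives Player 2 more than $v_2$, since mixing a little of it into this point would put us in case A. Hence $v_2=\max u_2$, and all individually rational outcomes are supported on the maximizers of $u_2$. Consider the outcomes $p$ that are supported on these maximizers, have rational probabilities and satisfy $u_1(p)>v_1$. Their payoffs are dense in $\mathcal V$.

Write such a $p$ as $\frac1n\sum_t\sigma_1^t\otimes\sigma_2^t$. Take $W=2$. Let Player 1 play $\sigma_1^t$ on $J_2$ and let Player 2 play $\sigma_2^t$ on $J_1$. The outcome is $p$. By \eqref{eq:nested},
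\[
\Phi_1(X)\le P_1(X)\,u_1(p)+(1-P_1(X))\,v_1 ,
\]
so the script deters Player 1. Player 2 receives his largest possible payoff. The profile from Proposition~\ref{prop:compile} is therefore an equilibrium.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:density}}

\begin{proof}
Let $f$ be the common density and let $0<\eta'<1$. Choose $c>0$ such that $Z_i$ lies in $B=\{y\in[-c,c]:f(y)\le c\}$ with probability at least $1-\eta'$. Let $Z_i'$ be a fresh uniform sample from $[-c,c]$ if $Z_i\notin B$ or if an independent event of probability $\eta'$ occurs. Otherwise let $Z_i'=Z_i$. Then $(Z_1',Z_2')$ is regular, and it differs from $(Z_1,Z_2)$ with probability at most $4\eta'$. For every $\epsilon$ and every pair of policies, the payoffs under the two kinds of noise thus differ by at most $4\eta'$.

For small $\epsilon$, Theorem~\ref{thm:main} gives an equilibrium under $(Z_1',Z_2')$ with payoffs within $\eta'$ of $\mathbf w$. Under $(Z_1,Z_2)$ it is an $8\eta'$-equilibrium with payoffs within $5\eta'$ of $\mathbf w$. Take $\eta'\le\eta/8$.
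\end{proof}

\section{Proofs for Section~\ref{sec:limits}}\label{app:limits}

In this appendix we return to the original units for signals and payoffs.

\subsection{Why the principals must randomize in Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
Identify each policy with its probability of cooperating. Suppose that $(\pi_1,\pi_2)$ is an equilibrium at distance $d$ with $c_1,c_2\ge2/3$. Both policies defect almost everywhere on $[d,d+\epsilon]\setminus[0,K]$, since changes there do not affect the distance.

Let $x_y$ agree with $\pi_1$, except that it defects on $[y,y+\epsilon]$. Then $d(x_y,\pi_2)=d+g(y)$, where
\[
g(y)=\frac1K\int_{[y,y+\epsilon]\cap[0,K]}\big(\pi_2-|\pi_1-\pi_2|\big).
\]
From $|\pi_1-\pi_2|\le2-\pi_1-\pi_2$ we get $g(d)\ge\epsilon(c_1+2c_2-2)/K\ge0$. Since $g$ is continuous and bounded, there is $y\ge d$ with $y=d+g(y)$. By submitting this $x_y$, Player 1 defects with certainty.

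Let $c'$ be Player 2's resulting probability of cooperating. Then $y-d=g(y)\le\epsilon c'/K$, so
\[
c_2\le c'+(y-d)/\epsilon\le c'(K+1)/K .
\]
The equilibrium condition $1-c_1+Gc_2\ge1+Gc'$ now gives $c_1\le Gc_2/(K+1)<c_2$. The same argument for Player 2 gives $c_2<c_1$, a contradiction.
\end{proof}

\subsection{Why some outcomes can only be approximated}

\begin{proof}[Proof of Proposition~\ref{prop:chicken}]
Suppose that an equilibrium has outcome $(C,C)$. For $\eta\in(0,1)$ and an integer $N$, consider the following deviation. The player draws a policy from her equilibrium strategy and cuts $\R$ into intervals of length $1/N$. She overwrites the first $\eta/2$ fraction of each interval with $C$ and the next $\eta/2$ fraction with $D$. As $N\to\infty$, the indicator of each of the two overwritten sets converges to the constant $\eta/2$ when integrated against any integrable function.

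Fix a pair $(\pi_1,\pi_2)$ in the support of the equilibrium, at distance $d$. By \eqref{eq:constant}, the distance after the deviation converges to $d_\eta=(1-\eta)d+\eta/2$, \emph{whichever player deviates}. Let $q_j$ be the probability that $\pi_j$ plays $D$ at the signal $d_\eta+\epsilon Z_j$. At $d+\epsilon Z_j$ this probability is zero, so $q_j\le\eta/\epsilon$.

The signal densities converge in $L^1$ as $N\to\infty$. In the limit, the deviator $i$ therefore plays $D$ with probability $(1-\eta)q_i+\eta/2$, and her opponent independently plays $D$ with probability $q_{-i}$. A player who plays $D$ with probability $a$, against an independent probability $b$, receives $2+a-b-2ab$. The deviator's limiting gain is thus
\[
\eta/2+q_i-q_{-i}+O(\eta^2),
\]
where the implied constant depends only on $\epsilon$. Average over the finitely many pairs and add the gains of the two players' deviations. The sum is $\eta+O(\eta^2)$. For small $\eta$ and large $N$, one of the players therefore has a profitable deviation.
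\end{proof}

\end{document}
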